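\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=25mm]{geometry}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sO}{\widetilde{O}}

\title{Rational Function Simplification with Sublinear Degree Overhead,\\ for Integration-by-Parts Reduction and Beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We present algorithms that bring a rational expression in sparse multivariate polynomials to lowest terms, the operation that dominates analytic integration-by-parts (IBP) reduction. In the best known worst-case bounds, the number of terms is multiplied by the degree $D$. We replace this factor by $\sqrt D$, and by $D^{\varepsilon}$ for any fixed $\varepsilon>0$ at the price of an additive cost that does not depend on the number of terms. This answers a question of Huang and Gao for the GCD with cofactors. For modular IBP reduction, we show that over a suitable finite field a rational function with $T$ terms in $n$ variables can be reconstructed from $O(T+nD)$ probes, against the previous bound $O(TD)$. The count tends to $2T$ for large $T$, and $T-1$ probes are necessary. All results are proved complexity bounds, and no timings are reported.
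\end{abstract}

\section{Introduction}

Precision calculations in quantum field theory rely on IBP reduction \cite{CT,Laporta}, which expresses Feynman integrals through master integrals by solving a large linear system. The entries of the system are rational functions of the spacetime dimension and the kinematic invariants. They have to be cancelled to lowest terms again and again, and this can take most of the running time.

Mokrov, Smirnov and Zeng \cite{FUEL} addressed the problem with FUEL, a library that lets the IBP program FIRE choose among existing simplifiers. The best choice accelerated a five-variable reduction more than tenfold. Further gains came from connecting FLINT \cite{FIRE65} and from keeping denominators factorized \cite{SFC}. Here we ask a complementary question: how fast can a simplifier be?

For a single quotient $A/B$, simplification means finding the cofactors of $G=\gcd(A,B)$. Let the polynomials involved have $n$ variables, degree at most $D$, at most $S$ terms and $h$-bit coefficients. The GCD algorithm of Demin and van der Hoeven \cite{DH} takes $\sO(nSD)$ field operations. Huang and Gao \cite{HG} recently obtained the same order by a different method, together with a bit complexity of $\sO(nSDh^2)$ over the integers. They ask whether the dependence on $D$ can be made sublinear, for example $D^{1/2}$. Some dependence beyond a power of $\log D$ must remain, because deciding whether two sparse polynomials have a common factor is NP-hard \cite{Plaisted}.

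The alternative to analytic reduction is to solve the system at numerical points over a finite field and to reconstruct the answer from these \emph{probes} \cite{MS,Peraro}. For a function with $T$ terms, the variant of the Cuyt--Lee algorithm \cite{CL} due to van der Hoeven and Lecerf \cite{HL} takes $O(TD)$ probes; see also \cite{DP}. The balanced Zippel method \cite{BZ} takes $O(TD)$ probes per variable. FireFly \cite{FireFly} often does much better by pruning finished coefficients, and Maier's method \cite{Maier} is nearly optimal for dense functions. We know of no earlier polynomial-time method with an $O(T)$ guarantee for arbitrary sparse functions. Table~\ref{tab:bounds} compares the earlier bounds with ours.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
Task & Earlier bound & This work \\ \hline
$A/B$ over a large finite field & $\sO(nSD)$ \cite{DH,HG} & $\sO(n(S\sqrt D+D))$ \\ \hline
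$A/B$ over the integers & $\sO(nSDh^2)$ \cite{HG} & $\sO(nh(S\sqrt D+D))$ \\
 & & $\sO(nhSD^{\varepsilon}+(nDh)^{O_\varepsilon(1)})$ \\ \hline
Number of probes & $O(TD)$ \cite{HL} & $O(T+nD)$ \\ \hline
\end{tabular}
\caption{Worst-case bounds. Here $S$ bounds the number of terms of $A$, $B$, their GCD and the two cofactors. The earlier GCD bounds do not need the cofactors to be sparse.}
\label{tab:bounds}
\end{table}

Our framework is assembled from known ideas. We introduce one variable at a time \cite{Zippel} and fix the normalization from the previous step, as in balanced reconstruction \cite{Balancing,BZ}. We interpolate along geometric progressions \cite{BOT} with early termination \cite{KL}, and we prune finished coefficients \cite{DK,KL,FireFly}. We also use reduction modulo binomials of prime degree \cite{GS}, lifting with a fixed inverse matrix \cite{Dixon}, and relaxed multiplication \cite{Relax}.

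What is new is the treatment of the pruned linear systems. We show that they can be set up and multiplied by a vector at essentially no cost in $D$. In small characteristic, we show that many of them can be made to share one matrix, so that rectangular matrix multiplication applies. We also show how to make the cost of normalization a small fraction of the probe count.

\section{Problem statement}
\label{sec:problem}

An \emph{expression} is a formula built with $+,-,\times,\div$ from $m$ polynomials in $\mathbb Z[x_1,\dots,x_n]$, called its \emph{leaves}, with no division by the zero function. The leaves are given as lists of terms, $L\ge m$ terms in all. A single quotient has $m=2$, and the sum of nested fractions in Eq.~(1) of \cite{FUEL} has six leaves per summand.

We write the value of the expression as $f=P/Q$ with $P,Q$ coprime in $\mathbb Z[x_1,\dots,x_n]$. We assume $f\ne0$, which a random evaluation detects. Let $T$ be the total number of terms of $P$ and $Q$. The leaves, $P$ and $Q$ all have total degree at most $D\ge1$ and coefficients below $2^h$ in absolute value. Costs are bit operations on a random access machine. The notation $\sO$ hides powers of the logarithms of all parameters, including the field size and the inverse error probability.

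We consider two tasks:
\begin{itemize}
\item Given an expression, find $P$ and $Q$ as quickly as possible.
\item Given a black box for $f=P/Q$ over a finite field $\F$, find $P$ and $Q$ with as few probes as possible. The box must return $f(z)$ whenever $Z(z)\neq0$, where $Z$ is an unknown nonzero multiple of $Q$ of degree at most $E\ge1$. This allows for the spurious singularities of an IBP solver.
\end{itemize}

\begin{theorem}\label{thm:time}
Fix $\varepsilon>0$. There are randomized algorithms which, given only an expression and $\delta>0$, return $P$ and $Q$ with probability at least $1-\delta$ at the following costs:
\begin{enumerate}
\item[(a)] $\sO\big(nh\,[\,L+mD+(m+\sqrt{mD})\,T\,]\big)$;
\item[(b)] $\sO\big(nh\,[\,L+(m+D^{\varepsilon})\,T\,]+(nmDh)^{C}\big)$, where $C$ depends only on $\varepsilon$.
\end{enumerate}
\end{theorem}

Written as lists of exponent vectors and coefficients, input and output can take $(n+h)(L+T)$ bits. For bounded $m$, the dependence on $L$ and $T$ in (b) is therefore optimal up to $D^\varepsilon$ and logarithms. Applying the theorem to $A/B$ and then to $A/P$ gives the following.

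\begin{corollary}\label{cor:gcd}
Suppose that $A$, $B$, $G=\gcd(A,B)$, $A/G$ and $B/G$ have at most $S$ terms, degree at most $D$ and $h$-bit coefficients. Then $G$ and both cofactors can be computed at cost $\sO(nh(S\sqrt D+D))$, and also at cost $\sO(nhSD^\varepsilon+(nDh)^C)$.
\end{corollary}

Over a finite field, \emph{with high probability} (w.h.p.) will mean with probability at least $1-(nTDE\log|\F|)^{O(1)}/|\F|$, with an absolute constant in the exponent. By the Schwartz--Zippel lemma, polynomially many nonzero polynomials of polynomial degree are w.h.p.\ all nonzero at uniformly random points.

\begin{theorem}\label{thm:probes}
Given the black box and $D$, the polynomials $P$ and $Q$ can be found w.h.p., up to a common scalar, in each of the following ways:
\begin{enumerate}
\item[(a)] in polynomial time, with at most $n(2T+2D+1)$ probes;
\item[(b)] if $|\F|>(D+1)^n$ and a generator of $\F^*$ is known, then for any $0<\eta\le1$, in polynomial time plus at most $T$ discrete logarithms, with at most
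\[
(2+\eta)\,T+O\big(nD/\eta+\min(T,\,D^2/\eta)\big)\quad\text{probes}.
\]
\end{enumerate}
Conversely, if $|\F|\ge4T$, any algorithm that recovers every function with $T$ terms with probability at least $1/2$ needs $T-1$ probes in the worst case.
\end{theorem}

Taking $\eta=1$ gives $O(T+nD)$, which is optimal up to a constant when $T\ge nD$. For $T\gg D^2+nD$ the count is $(2+o(1))T$, matching the Ben-Or--Tiwari count for a polynomial. Discrete logarithms take polynomial time when $|\F|-1$ has only small prime factors.

Caveat: these are \textbf{worst-case bounds}, and we have not implemented the algorithms. The constant $C$ is large, so Theorem~\ref{thm:time}(b) is of theoretical interest. Corollary~\ref{cor:gcd} counts the terms of the cofactors, which are the output of a simplifier. When only $G$ is wanted and the cofactors are dense, or when $G$ is much sparser than they are, the algorithms of \cite{DH,HG} can be faster.

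\section{Blocks, lines, and four ways to solve a line}
\label{sec:lifting}

\subsection{Overview}

In this section $P$ and $Q$ are coprime polynomials over a finite field $\F$, and $D$ is known. The standard subroutines that we use are stated in Appendix~\ref{app}.

An expression has a polynomial $Z$ just as a black box does. Bring each subexpression to a formal fraction by the school rules, without cancelling anything. Let $Z$ be $Q$ times the product of the formal numerators of all divisors. Then $Z\neq0$, and $\deg Z\le E=(m^2+1)D$. Every formal denominator is a product of formal numerators of divisors. Hence, \emph{in any commutative ring in which $Z$ evaluates to a unit, all divisions are legal and the expression evaluates to $P/Q$.}

We shall use two elementary facts repeatedly.

\begin{lemma}\label{lem:spec}
Let $P,Q$ be coprime polynomials over $\mathbb Z$ or $\F$. Reduce them modulo a prime, or substitute values for some variables. Suppose that for each remaining variable $y_\nu$ the degrees of $P$ and $Q$ in $y_\nu$ are preserved and $\operatorname{Res}_{y_\nu}(P,Q)$ stays nonzero. Then the images are coprime. In particular, substituting random values preserves coprimality w.h.p.
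\end{lemma}

\begin{proof}
Since the degrees are preserved, the resultants commute with the specialization. A common factor of positive degree in $y_\nu$ would make the corresponding resultant vanish. Before specialization, the resultants are nonzero by Gauss's lemma and have degree at most $2D^2$.
\end{proof}

\begin{lemma}\label{lem:points}
Let $V$ be a $k$-dimensional space of polynomials of degree at most $d$. Evaluation at $k$ independent random points is injective on $V$, except with probability at most $kd/|\F|$.
\end{lemma}

\begin{proof}
As long as some nonzero element of $V$ vanishes at all the points chosen so far, the next point is a zero of it with probability at most $d/|\F|$. If it is not, the dimension of the kernel drops.
\end{proof}

\subsection{Introducing one variable}

Choose $\sigma,\alpha,\beta\in\F^n$ at random, and put
\[
P_r=\frac{P(x_1,\dots,x_r,\sigma_{r+1},\dots,\sigma_n)}{Q(\sigma)},\qquad
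Q_r=\frac{Q(x_1,\dots,x_r,\sigma_{r+1},\dots,\sigma_n)}{Q(\sigma)} .
\]
Let $Z_r$ be the same specialization of $Z$, and let $T_r\le T$ be the total number of terms of $P_r$ and $Q_r$. W.h.p.\ $Q(\sigma)\ne0$, and the following statements hold for every $r$:
\begin{itemize}
\item $P_r$ and $Q_r$ are coprime, and $Z_r\ne0$.
\item The supports of $P_r$ and $Q_r$ are the projections of the supports of $P$ and $Q$.
\item The monomials occurring in $P_r$ or $Q_r$ take distinct nonzero values at $\alpha$, and $\alpha$ and $\beta$ have no zero coordinate.
\end{itemize}
We start from $Q_0=1$. Step $r$ computes $P_r,Q_r$ from $P_{r-1},Q_{r-1}$; the constant $P_0$ is not needed.

In step $r$ write $x=(x_1,\dots,x_{r-1})$ and $y=x_r$. A \emph{block} is a nonzero coefficient of $P_r$ or $Q_r$, viewed as a polynomial in $y$. There are at most $2D+2$ blocks. If the block $\Phi$ has $t(\Phi)$ terms, then $\sum_\Phi t(\Phi)=T_r$. Every monomial of a block occurs in $P_{r-1}$ or $Q_{r-1}$, and we call these known monomials the \emph{candidates}.

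\emph{Line $i$} is the set where $x=\xi_i=(\beta_\nu\alpha_\nu^i)_{\nu<r}$. We only use $1\le i\le4T$. Given $\sigma$ and $\alpha$, each $\xi_i$ is uniformly distributed. So w.h.p.\ every line is \emph{regular}, meaning that
\begin{itemize}
\item neither $Q_{r-1}$ nor any block vanishes at $\xi_i$;
\item $Z_r(\xi_i,y)\ne0$;
\item $P_r(\xi_i,y)$ and $Q_r(\xi_i,y)$ are coprime.
\end{itemize}

A block is \emph{active} until it has been determined. To \emph{solve} line $i$ is to find $\Phi(\xi_i)$ for all active blocks $\Phi$. We work in rounds, with a counter $s$ that equals $1$ in the first round. In each round we solve all lines up to $2s-1$ that have not been solved yet. We then test, for each active block, whether $\Phi(\xi_1),\dots,\Phi(\xi_{2s-1})$ satisfy a linear recurrence of order less than $s$. The next lemma is the early termination criterion of \cite{KL}, in the form we need.

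\begin{lemma}\label{lem:stop}
W.h.p.\ the test succeeds exactly when $t(\Phi)<s$. In that case the characteristic roots of the shortest recurrence are the values at $\alpha$ of the monomials of $\Phi$.
\end{lemma}

\begin{proof}
Write $\Phi=\sum_ec_ex^e$ and $t=t(\Phi)$. Then $\Phi(\xi_i)=\sum_e c_e\beta^e(\alpha^e)^i$ satisfies the stated recurrence, which has order $t$. For $j\le t$, the Cauchy--Binet formula gives
\[
\det\big(\Phi(\xi_{a+b-1})\big)_{a,b=1}^{j}
=\sum_{|J|=j}\ \prod_{e\in J}c_e\beta^e\alpha^e\prod_{\{e,e'\}\subseteq J}(\alpha^e-\alpha^{e'})^2 ,
\]
where $J$ runs over subsets of the support. The $j$ lexicographically largest exponents have a larger sum than any other $J$. So the determinant is a nonzero polynomial in $\beta$, of degree at most $jD$, and w.h.p.\ none of these determinants vanishes.

If $t\ge s$, the case $j=s$ excludes every recurrence of order less than $s$. If $t<s$, the case $j=t$ shows that no shorter recurrence exists and that the one of order $t$ is unique.
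\end{proof}

When the test succeeds, we identify the roots among the candidates and obtain the coefficients from a transposed Vandermonde system. The block is then no longer active.

Between rounds we replace $s$ either by $2s$ (the \emph{fast schedule}) or by $s+1$ (the \emph{slow schedule}). Suppose that a round follows the one with counter $s$, has $k$ active blocks, and solves $I$ new lines. Every active block has at least $s$ terms, and $I\le2s$. Therefore
\begin{equation}\label{eq:kI}
kI\le2\sum_\Phi t(\Phi)\le2T ,
\end{equation}
and this holds in the first round too. Under the fast schedule there are $O(\log T)$ rounds, and testing and finishing blocks costs $\sO(T)$ per round. It remains to solve each line at a cost governed by $k$ rather than by $D$.

\subsection{The linear system on a line}

Let $U$ be the set of active blocks. On line $i$, write $P_r(\xi_i,y)=u+\bar P$ and $Q_r(\xi_i,y)=v+\bar Q$. Here $u(y)$ and $v(y)$ carry the unknown values of the blocks in $U$, and $\bar P,\bar Q$ are known. Then
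\begin{equation}\label{eq:line}
u-f\,v=f\,\bar Q-\bar P .
\end{equation}
If all blocks are active, we remove one of them from $U$, give it the value $1$, and solve \eqref{eq:line}. We then rescale the solution so that
\begin{equation}\label{eq:norm}
Q_r(\xi_i,\sigma_r)=Q_{r-1}(\xi_i).
\end{equation}
Thus $U$ always omits at least one block.

\begin{lemma}\label{lem:rigid}
On a regular line, the map $(u,v)\mapsto u\,Q_r(\xi_i,y)-v\,P_r(\xi_i,y)$ is injective on pairs supported on $U$. Its image $V$ consists of polynomials of degree at most $2D$.
\end{lemma}

\begin{proof}
If $(u,v)$ is in the kernel, coprimality shows that $Q_r(\xi_i,y)$ divides $v$. No block vanishes at $\xi_i$, so $\deg v\le\deg Q_r(\xi_i,y)$. Hence $(u,v)$ is a scalar multiple of $(P_r(\xi_i,y),Q_r(\xi_i,y))$. Looking at a block outside $U$ shows that the scalar is zero.
\end{proof}

\subsection{Solving the lines}

To prepare an expression, we compute for each term of each leaf its partial products in $\alpha$, $\beta$ and $\sigma$, for all $r$. This costs $\sO(nL)$ once. A term of $P_r$ or $Q_r$ is stored as a pointer to a candidate together with an exponent of $y$, and it inherits these products from the candidate. Any $t$ prepared terms can be summed on $I$ consecutive lines at cost $\sO(t+I)$.

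\subsubsection{Method 1: dense interpolation}

Evaluate $f$ at $2D+1$ random points of the line, which w.h.p.\ are distinct and avoid the zeros of $Z$. Cauchy interpolation gives $P_r(\xi_i,y)$ and $Q_r(\xi_i,y)$ up to a scalar, and \eqref{eq:norm} fixes the scalar. We apply this method to line 1 in every step, since it reveals which blocks exist.

For an expression, evaluate each $y$-coefficient of each leaf on the $I$ lines, and then use univariate multipoint evaluation. A round costs
\begin{equation}\label{eq:cost1}
\sO(L+T+mDI).
\end{equation}

\subsubsection{Method 2: one probe per unknown}

Probe $f$ at $|U|$ random points of the line, and impose \eqref{eq:line} at these points. After each row is multiplied by the value of $Q_r$, the matrix of the system represents evaluation on $V$. By Lemmas~\ref{lem:points} and~\ref{lem:rigid} it is nonsingular w.h.p., and we solve by Gaussian elimination.

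\subsubsection{Method 3: binomial moduli}

For an expression, we impose \eqref{eq:line} modulo a few binomials instead. Let $J=\lceil\log_2(k|\F|)\rceil$. For $j=1,\dots,J$ independently, choose $\rho_j\in\F$ at random and choose $\ell_j$ at random among the first $4k\lceil\log_2(2D)\rceil$ primes. The algebra
\[
\cA=\prod_{j=1}^J\F[y]/(y^{\ell_j}-\rho_j)
\]
has dimension $\sO(k)$. The same $\cA$ serves for all lines of the round.

\begin{lemma}\label{lem:binom}
Let $V\subset\F[y]$ be a space of dimension at most $k$, consisting of polynomials of degree at most $2D$. If $|\F|\ge4Dk$, then $V\to\cA$ is injective except with probability at most $1/|\F|$.
\end{lemma}

\begin{proof}
We show that on any such space, of dimension $\kappa$ say, reduction modulo one binomial $y^\ell-\rho$ has a kernel of expected dimension at most $\kappa/2$. After $J$ independent reductions the expected dimension is then at most $k2^{-J}\le1/|\F|$, which proves the lemma.

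Take a basis of monic polynomials $g_a$ with distinct degrees $d_a$. Call $a$ \emph{isolated} if $d_a\not\equiv d_b\pmod\ell$ for all $b\ne a$. Each difference $d_a-d_b$ has at most $\log_2(2D)$ prime factors. So a given $a$ fails to be isolated with probability at most $1/4$.

For isolated $a$ and $b$, let $r_b=d_b\bmod\ell$, and let $N_{ab}(\rho)$ be the coefficient of $y^{r_b}$ in $g_a\bmod(y^\ell-\rho)$. Then
\[
\deg_\rho N_{ab}\le(d_a-r_b)/\ell ,
\]
with equality exactly when $a=b$. The sum of these bounds along a permutation does not depend on the permutation. Hence the diagonal term of $\det N$ has strictly larger degree than every other term, and $\det N$ is a nonzero polynomial of degree at most $Dk$.

With probability at least $3/4$, therefore, the isolated $g_a$ remain linearly independent after reduction. The expected dimension of the kernel is at most $\kappa/4+\kappa/4$.
\end{proof}

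Each root of $Z_r(\xi_i,y)$ in the algebraic closure excludes at most one value of each $\rho_j$. So $Z_r(\xi_i,y)$ is a unit of $\cA$ w.h.p., and the expression can be evaluated in $\cA$. By Lemmas~\ref{lem:rigid} and~\ref{lem:binom}, the map $(u,v)\mapsto u-fv\in\cA$ is injective w.h.p.

To make the system square, we read the coordinates of an element of $\cA$ as the coefficients of one polynomial, and evaluate that polynomial at $|U|$ random points. Call this linear map $\Gamma$. By Lemma~\ref{lem:points}, the matrix
\begin{equation}\label{eq:M}
M:(u,v)\longmapsto\Gamma(u-fv)
\end{equation}
is nonsingular w.h.p. Applying $M$ to a vector takes $J$ reductions of at most $k$ terms, one product in $\cA$ and one multipoint evaluation. This costs $\sO(k)$, so Wiedemann's algorithm solves the system at cost $\sO(k^2)$.

Setting up the system is also cheap. Modulo $y^\ell-\rho$, a term containing $y^e$ contributes only to the coefficient of $y^{e\bmod\ell}$. We group the terms of the leaves, of $\bar P$ and of $\bar Q$ accordingly, and sum each group on the $I$ lines. This costs $\sO(L+T+mkI)$, and so does the arithmetic in $\cA$. A round costs
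\begin{equation}\label{eq:cost3}
\sO\big(L+T+kI(m+k)\big).
\end{equation}

\subsubsection{Method 4: many right-hand sides for one matrix}

Method 3 pays $k^2$ for $k$ values because every line has its own matrix. We now obtain $kp^2$ values from one matrix, where $p$ is the characteristic of $\F$.

Given $\varepsilon$, take the constants $c$ and $p_0$ of Appendix~\ref{app:mm}, and assume that $p\ge p_0(2D+2)^c$. We use the ring
\[
R=\F[z_1,z_2]/(z_1^p-1,\ z_2^p-1)=\F[w_1,w_2]/(w_1^p,\ w_2^p),\qquad w_j=z_j-1 .
\]
In the basis of powers of $z$, this ring sorts terms into classes. In the basis of powers of $w$, it is a ring of truncated power series around a single point. We need both descriptions.

Choose a random $2\times n$ matrix $H$ over $\mathbb Z/p$, and in step $r$ use its first $r-1$ columns. The products $He$ are prepared and inherited in the same way as $\alpha^e$. Split each block into $p^2$ \emph{cells} $\Phi_\gamma$, where $\Phi_\gamma$ consists of the terms $x^e$ with $He=\gamma$. Replace $\xi_i$ by the point
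\[
\hat\xi_i=\big(\beta_\nu\alpha_\nu^i\,z_1^{H_{1\nu}}z_2^{H_{2\nu}}\big)_{\nu<r}\in R^{r-1},
\qquad\text{so that}\qquad
\Phi(\hat\xi_i)=\sum_\gamma\Phi_\gamma(\xi_i)\,z_1^{\gamma_1}z_2^{\gamma_2}.
\]
Solving a line over $R$ thus gives the value at $\xi_i$ of every cell of every active block. We apply the test of Lemma~\ref{lem:stop} to the cells, and a block stays active until all its cells pass. In \eqref{eq:kI}, the number $t(\Phi)$ is then replaced by the size $t^*(\Phi)$ of the largest cell.

\begin{lemma}\label{lem:cells}
Except with probability at most $nD/p$, every block in every step satisfies $t^*(\Phi)\le2t(\Phi)/p^2+p^3$.
\end{lemma}

\begin{proof}
Since $p>D$, distinct exponent vectors remain distinct modulo $p$. Adding one random vector to all the labels $He$ only renames the cells, and it makes the labels uniform and pairwise independent. The size of a cell then has mean $t/p^2$ and variance at most $t/p^2$, where $t=t(\Phi)$.

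Put $\Delta=t/p^2+p^3$, so that $\Delta^2\ge4tp$. By Chebyshev's inequality, some cell exceeds its mean by more than $\Delta$ with probability at most $p^2\cdot(t/p^2)/\Delta^2\le1/(4p)$. There are at most $n(2D+2)\le4nD$ blocks in all steps together.
\end{proof}

Combining this lemma with \eqref{eq:kI}, we have in every round
\begin{equation}\label{eq:kIp}
kIp^2\le4T+4(D+1)p^5 .
\end{equation}

We set up \eqref{eq:line} and \eqref{eq:M} in $\cA\otimes R$. Putting $w_1=w_2=0$ sends $\hat\xi_i$ to $\xi_i$ and gives back the system of Method 3. The kernel of this substitution is nilpotent, so every element or matrix that is invertible in Method 3 is invertible here. In particular, the expression can be evaluated, the rescaling \eqref{eq:norm} is possible, and the true values of the blocks give the only solution.

Each term contributes to just one monomial in $y,z_1,z_2$ in each factor of $\cA\otimes R$. An arithmetic operation in $\cA\otimes R$ costs $\sO(kp^2)$, using Kronecker substitution for products and Newton iteration for inverses. Passing between the bases $z$ and $w$ by Taylor shifts costs the same. So the set-up costs $\sO(L+T+mkIp^2)$ per round.

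\begin{lemma}\label{lem:solve}
The system $MX=b$ over $R$ can be solved at cost $\sO(k^{1+\varepsilon}p^2)$.
\end{lemma}

\begin{proof}
Split $M$, $X$, $b$ and $f$ into homogeneous components in $w_1,w_2$, of degrees $0\le d\le2p-2$. Then $M_0$ is the matrix of Method 3, and $M_d(u,v)=-\Gamma(f_dv)$ for $d\ge1$. The system reads
\begin{equation}\label{eq:relax}
X_d=M_0^{-1}\Big(b_d-\sum_{d'<d}M_{d-d'}X_{d'}\Big).
\end{equation}
We form and invert $M_0$ once, at cost $\sO(k^3)\le\sO(kp^2)$.

The ring $R$ has at most $p$ monomials of degree $d$. So the bracket in \eqref{eq:relax} is a matrix over $\F$ with at most $k$ rows and at most $p$ columns. Since $p\ge k^c$, Appendix~\ref{app:mm} multiplies it by $M_0^{-1}$ in $O(k^{1+\varepsilon}p)$ operations. There are fewer than $2p$ such products.

The sums in \eqref{eq:relax} are accumulated by divide and conquer. To treat $2\lambda$ consecutive degrees, we treat the first $\lambda$, subtract their contribution from the right-hand sides of the last $\lambda$, and then treat those. The contribution involves only $\lambda$ consecutive components of $X$ and the components $f_d$ with $d<2\lambda$.

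Encode $w_1^aw_2^{a'}$ as $\tau^{a+a'}w^{a'}$. The contribution then comes from one product of two polynomials over $\cA$, each with $O(\lambda)$ consecutive powers of $\tau$ and $O(p)$ powers of $w$. From the product we discard the monomials with $a\ge p$ or $a'\ge p$. The reduction of $v$ into $\cA$ and the map $\Gamma$ are each applied to $O(\lambda p)$ coefficients. All this costs $\sO(k\lambda p)$. Each of the $O(\log p)$ levels of the recursion therefore costs $\sO(kp^2)$.
\end{proof}

Testing and finishing the cells costs $\sO(T+kIp^2)$. By \eqref{eq:kIp} and $k\le2D+2$, a round of Method 4 costs
\begin{equation}\label{eq:cost4}
\sO\big(L+(m+D^\varepsilon)(T+Dp^5)\big).
\end{equation}

\section{Results for running time}
\label{sec:time}

\subsection{Finite fields}

\begin{proposition}\label{prop:ff}
An expression over $\F$ with a known degree bound $D$ can be simplified w.h.p.\ at cost
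\[
\sO\big(n\,[\,L+mD+(m+\sqrt{mD})\,T\,]\big).
\]
If the characteristic satisfies $p\ge p_0(2D+2)^c$, it can also be simplified at cost
\[
\sO\big(n\,[\,L+(m+D^\varepsilon)(T+Dp^5)\,]\big),
\]
with an additional failure probability of at most $nD/p$.
\end{proposition}

\begin{proof}
Use the fast schedule, so that each of the $n$ steps has $O(\log T)$ rounds. Applying Method 1 to line 1 costs $\sO(L+T+mD)$ per step.

For the first bound, use Method 1 in a round with $k\ge\sqrt{mD}$ and Method 3 otherwise. By \eqref{eq:kI}, we have $mDI\le2T\sqrt{mD}$ in the first case and $kI(m+k)\le2T(m+\sqrt{mD})$ in the second. Now apply \eqref{eq:cost1} and \eqref{eq:cost3}.

For the second bound, once the blocks have been listed, use Method 4 on all lines, including line 1, and apply \eqref{eq:cost4}. In both cases, expanding the pointers into exponent vectors at the end costs $\sO(nT)$.
\end{proof}

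\subsection{Integer coefficients}

We now prove Theorem~\ref{thm:time}. Suppose first that $D$, $h$ and an upper bound for $T$ are known.

Let $q_0$ be the lexicographically leading coefficient of $Q$. Call a prime \emph{good} if it does not divide $q_0$, does not annihilate $Z$, and satisfies the hypotheses of Lemma~\ref{lem:spec}. Modulo a good prime, the expression is legal and has the reduced form $(P\bmod p)/(Q\bmod p)$.

Every other prime divides $q_0$, or divides a fixed nonzero coefficient of one of the following: $Z$, one of the $n$ resultants, or one of the $2n$ leading coefficients of $P$ and $Q$. These integers have $(nmDh+1)^{O(1)}$ bits. To see this, note that the sum of the absolute values of the coefficients is at most $(2^{h+1}L)^m$ for a formal numerator and at most $(2^hT)^{2D}$ for a resultant, while $L\le m(D+1)^n$ and $T\le2(D+1)^n$.

Put $\Lambda=(2nmDh)^{C'}$, and draw $2h+2$ random primes from $[\Lambda,2\Lambda]$. If $C'=C'(\varepsilon)$ is large enough, then
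\begin{itemize}
\item the primes are distinct and good with probability at least $7/8$;
\item they all exceed $p_0(2D+2)^c$;
\item the additional failure probabilities $nD/p$ sum to at most $1/16$.
\end{itemize}
The size of these primes does not depend on $T$. This is what makes the term $Dp^5$ harmless.

For each prime $p$, apply Proposition~\ref{prop:ff} over an extension $\F$ of $\mathbb Z/p$. An extension of logarithmic degree makes the remaining failure probabilities sum to at most $1/16$. Dividing the result by the leading coefficient of its denominator gives $P/q_0$ and $Q/q_0$ modulo $p$. A term that is missing modulo some prime has residue zero there.

The product of the primes exceeds $2^{2h+1}$, so Chinese remaindering and rational reconstruction recover $P/q_0$ and $Q/q_0$. The coefficients of $P$ and $Q$ together have no common factor, so the least common denominator of the recovered coefficients is $|q_0|$. Reducing the input and combining the results costs $\sO(h(L+nT))$. Summing Proposition~\ref{prop:ff} over the primes gives both bounds of Theorem~\ref{thm:time}, with success probability at least $3/4$.

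It remains to remove the prior bounds and lower the error probability. For $W=2,4,8,\dots$ and all powers of two $D',h'\le W$, run $O(\log(2/\delta))$ independent trials, using $D'$, $h'$ and $W$ as the bounds for $D$, $h$ and $T$. Test each proposed answer, and abandon any trial that, together with its test, exceeds $W$ bit operations. Return the first answer that passes.

To test an answer $P'/Q'$, remove the integer content, and choose a random prime and a random point modulo it. Then check two things:
\begin{enumerate}
\item The expression evaluates to $P'/Q'$ at the point.
\item For each $\nu$, the restrictions of $P'$ and $Q'$ to the line through the point in the direction $x_\nu$ keep their degrees in $x_\nu$ and are coprime.
\end{enumerate}
The second check certifies that $P'$ and $Q'$ have no nonconstant common factor. The test can err only if one of $O(n)$ nonzero integer polynomials vanishes at the point modulo the prime. Their degrees and bit sizes are polynomial in $W$, $D$ and the input length. So primes of logarithmic length make the error probabilities of all tests sum to at most $\delta/2$.

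Testing the correct answer costs $\sO(n(L+T+D)+h(L+T))$. Once $W$ exceeds the bound in the theorem, a trial with $D\le D'<2D$ and $h\le h'<2h$ succeeds and passes its test with probability at least $1/2$. All such trials fail with probability at most $\delta/2$. The guessing adds only logarithmic factors to the cost. This proves Theorem~\ref{thm:time}. \qed

\section{Results for the number of probes}
\label{sec:probes}

We now prove Theorem~\ref{thm:probes}. Throughout we use the slow schedule.

\subsection{Any large field}

Solve line 1 by Method 1 and all other lines by Method 2. The round that follows the one with counter $s$ solves two lines. Each takes at most one probe per block with $t(\Phi)\ge s$. So step $r$ takes at most
\begin{equation}\label{eq:probes}
2D+1+2\sum_{s\ge1}\#\{\Phi:t(\Phi)\ge s\}=2D+1+2T_r
\end{equation}
probes. Summing over $r$ proves part (a).

\subsection{Removing the factor $n$}

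The idea is to stop introducing variables one at a time as soon as there are many blocks. One of the blocks is then small, and once it is known, it normalizes all later lines for free.

Let $K=\lceil(4D+2)/\eta\rceil$. Run the steps above until the first $r$ with $T_r\ge K$, or until $r=n$. Since $T_{r-1}<K$, we have $T_r\le T^*:=\min(T,(D+1)K)$. By \eqref{eq:probes}, this takes at most $n(2K+2D+1)+2T^*$ probes. If $r=n$, we are done.

Otherwise we make one last step, with the roles
\[
y=(x_1,\dots,x_r),\qquad x=(x_{r+1},\dots,x_n).
\]
Choose $a\in\F^n$ at random. The blocks are now the coefficients of $P/Q(a)$ and $Q/Q(a)$ with respect to the monomials in $y$. There are $T_r\ge K$ of them, and their $y$-monomials are already known from $P_r$ and $Q_r$. They have $T$ terms in total.

Choose a fresh random $\beta$, and set $\alpha_\nu=\zeta^{(D+1)^{\nu-r-1}}$ for $\nu>r$, where $\zeta$ generates $\F^*$. Since $|\F|>(D+1)^n$, distinct monomials take distinct values at $\alpha$. Root finding and discrete logarithms recover the exponents, so no candidates are needed.

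A ``line'' $x=\xi_i$ now has dimension $r$. The proofs of Lemmas~\ref{lem:spec}--\ref{lem:rigid} did not use that $y$ is a single variable, so Method 2 still applies. It takes at most $T_r\le T^*$ probes on line 1. By the count in \eqref{eq:probes}, it takes at most $2T$ probes on all the other lines together.

The normalization \eqref{eq:norm} is no longer available, and we replace it by the device of Kaltofen and Trager \cite{KT}. Choose $y_0$ at random and put $z=(y_0,\xi_i)$. This point is uniformly distributed and independent of $a$. Consider the polynomials
\[
P(a+\theta(z-a))\quad\text{and}\quad Q(a+\theta(z-a)).
\]
With $a$, $z-a$ and $\theta$ as indeterminates they are coprime, because $a\mapsto a+\theta(z-a)$ is an automorphism of the polynomial ring in these indeterminates. By Lemma~\ref{lem:spec}, they are w.h.p.\ coprime as polynomials in $\theta$. Cauchy interpolation from $2D+1$ probes at random $\theta$ finds them up to a scalar. Comparing $\theta=1$ with $\theta=0$ gives $Q(z)/Q(a)$, which is nonzero w.h.p.\ and fixes the scale on line $i$.

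This is needed only while all blocks are active. The smallest block has at most $T/K$ terms, so it is known after at most $2T/K+1$ lines. Normalization therefore takes at most
\[
(2T/K+1)(2D+1)\le\eta T+2D+1
\]
probes. The total is at most $(2+\eta)T+3T^*+O(nK)$, which proves part (b).

\subsection{The lower bound}

Take $Q=1$, and fix $T-1$ monomials of degree at most $D$ as the support of $P$. We assume that $T\le\binom{n+D}{n}+1$, so that this is possible. (For larger $T$, the count below applies to the polynomials with full support and gives $\binom{n+D}{n}$; the converse in Theorem~\ref{thm:probes} is meant for $T$ in the stated range.) Since $|\F|\ge4T$, there are $(|\F|-1)^{T-1}\ge\frac34|\F|^{T-1}$ such functions.

For fixed random bits, an algorithm that makes at most $N$ probes has at most $|\F|^N$ possible outputs. For some choice of these bits it is correct on at least half of the functions. Hence $|\F|^N\ge\frac38|\F|^{T-1}$, and so $N\ge T-1$. \qed

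\section{Examples}

The figures in this section are evaluated from formulas. Both examples use polynomials with support $\Sigma^n$, where
\[
\Sigma=\{0,\dots,d-1\}\cup\{N,\dots,N+d-1\},\qquad N\ge d .
\]

\subsection{A probe count}

Let $n=8$, $d=2$ and $N=100$, and let $P,Q$ be coprime with support $\Sigma^n$. Then $T=131\,072$ and $D=808$.

By the count in \cite[Section 2.5]{BZ}, the balanced Zippel method needs at least $4^7\cdot203=3\,325\,952$ probes for the last variable alone. Equation~\eqref{eq:probes} with $T_r=2\cdot4^r$ gives at most $362\,456$ probes for all variables together. Pruning as in \cite{FireFly} also helps on this example. The point of Theorem~\ref{thm:probes} is that its bound holds for every support.

\subsection{A family on which dense images are wasteful}

Fix $0<\gamma<1$ and $n$, and let $d=\lceil N^\gamma\rceil$ with $N$ large. Let $G,P,Q$ have support $\Sigma^n$ and coefficients of $O(\log N)$ bits, with $P$ and $Q$ coprime. The products $A=GP$ and $B=GQ$ have at most $(6d)^n$ terms. So $D=\Theta(N)$, and none of the five polynomials has more than $O(T)$ terms.

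With respect to any variable, every block of $G$, $P$ or $Q$ has $(2d)^{n-1}$ terms. A method that interpolates such a block from dense univariate images needs that many images, each of length at least $N$. It therefore takes $\Omega(TD^{1-\gamma})$ operations, even though the GCD and the cofactors are all sparse. For $n>C/\gamma$, Theorem~\ref{thm:time}(b) gives $\sO(TD^\varepsilon)$.

\section{Conclusions}

We have shown that the cost of simplifying a sparse rational expression need not be proportional to the product of its number of terms and its degree. The factor $D$ can be lowered to $\sqrt D$ with standard fast polynomial arithmetic and Wiedemann's algorithm. Over the integers, when the number of terms is large enough compared with the other parameters, it can be lowered to any positive power of $D$. In the modular approach, about two probes per term suffice for large functions, whatever their support.

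Of the four methods, the first two are the natural ones to try in FIRE, since they need only probes, Cauchy interpolation and Gaussian elimination. Whether they improve on the timings of \cite{FUEL,SFC,BZ} is a question for benchmarks. Three theoretical questions also remain open. Can $D^\varepsilon$ be replaced by a power of $\log D$, still with an additive polynomial term? Can the constant $2$ in Theorem~\ref{thm:probes} be lowered to $1$? Does the question of Huang and Gao have a positive answer when the cofactors are dense?

\appendix

\section{Overviews of the subroutines}
\label{app}

\subsection{Dense arithmetic}

The following operations take quasi-linear time \cite{MCA}: multiplication of polynomials in a fixed number of variables; univariate division, GCD, modular inversion, Taylor shift and multipoint evaluation; finding the shortest linear recurrence of a finite sequence; Chinese remaindering; and rational number reconstruction. The same holds for Cauchy interpolation, which recovers a reduced fraction with numerator and denominator of degree at most $D$ from its values at $2D+1$ distinct points that are not poles. Roots of a polynomial over $\F$ can be found in randomized polynomial time.

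\subsection{Sums along geometric progressions}

The values $\sum_{j=1}^tc_j\mu_j^i$ for $i_0\le i<i_0+I$ are the first $I$ coefficients of the power series $\sum_jc_j\mu_j^{i_0}/(1-\mu_jz)$. Adding the fractions along a binary tree and expanding the result costs $\sO(t+I)$. Conversely, if the $\mu_j$ are known, distinct and nonzero, then $t$ consecutive values determine the $c_j$ at cost $\sO(t)$ \cite{KLak}.

\subsection{Roots among candidates}

Suppose that several nonconstant polynomials have degrees summing to at most $T$, and that all their roots lie in a known set of at most $T$ elements. Build the product tree of the polynomials. Starting at the top, keep at each node those elements of its parent's list at which the node's polynomial vanishes. The list at a node is no longer than the degree of its polynomial, so multipoint evaluation handles each level at cost $\sO(T)$. All roots are therefore identified at cost $\sO(T)$.

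\subsection{Wiedemann's algorithm}

A nonsingular $k\times k$ system over $\F$ can be solved with $O(k)$ matrix--vector products and $O(k^2)$ further field operations. The algorithm fails with probability at most $k/|\F|$; see \cite{Wiedemann} and \cite[Section 12.4]{MCA}.

\subsection{Rectangular matrix multiplication}
\label{app:mm}

Let $\omega(1,1,c)$ be the exponent for multiplying a $k\times k$ matrix by a $k\times k^c$ matrix over $\mathbb Q$. Lotti and Romani \cite{LR} proved that $\omega(1,1,c)-c\to1$ as $c\to\infty$.

For every $\varepsilon>0$ there are therefore integers $b\ge2$ and $c\ge1$ and a bilinear algorithm with rational coefficients that multiplies a $b\times b$ matrix by a $b\times b^c$ matrix using at most $b^{c+1+\varepsilon}$ products. Let $p_0$ exceed all the denominators in this algorithm. Applied recursively in any characteristic $p\ge p_0$, it multiplies a $k\times k$ matrix by a $k\times k^c$ matrix in $O(k^{c+1+\varepsilon})$ operations. By splitting the columns into groups, a $k\times k$ matrix can be multiplied by a $k\times N$ matrix in $O(k^{1+\varepsilon}N)$ operations whenever $N\ge k^c$.

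\end{document}
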